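\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{mdframed}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\newcommand{\Poiss}{\mathrm{Poiss}^{\leq 2k}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\frakG}{\mathfrak{G}}
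\newcommand{\frakF}{\mathfrak{F}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{Deformations of Singular Symplectic Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a differential graded Lie algebra whose Maurer--Cartan elements are all the Poisson structures of rank at most $2k$ on a manifold $M$. No constant rank, smallness or transversality condition is imposed. The algebra is natural in $M$, and each of its degrees consists of the sections of a vector bundle of finite rank. At a regular Poisson structure it has the same deformation functor and the same obstruction spaces as the cubic $L_\infty$-algebra of Geudens, Tortorella and Zambon. At a singular one, we describe its tangent and obstruction spaces in terms of multivector fields. Finally, we show that a natural $L_\infty$-algebra with these properties can be confined to finitely many degrees if and only if $\dim M\leq 2k+1$.
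\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The symplectic leaves of a Poisson structure $\Pi$ on an $n$-dimensional manifold $M$ form a singular symplectic foliation. This paper studies the deformations of $\Pi$ that do not raise the maximal dimension $2k$ of the leaves. That is, we study the set
\[
\Poiss(M):=\{P\in\frakX^2(M):\ [P,P]=0,\ \ P^{k+1}=0\},
\]
where $[-,-]$ is the Schouten bracket and powers are exterior powers.

The case in which $\Pi$ has constant rank was treated by Geudens, Tortorella and Zambon~\cite{GTZ1}. Given a complement $G$ to the foliation $\calF$ of $\Pi$, they construct a cubic $L_\infty$-algebra $(\frakX^\bullet_\calF(M),\{\frakl^G_i\})$ and a chart $\exp_G$. Their main theorem states that $\exp_G$ maps the \emph{small} Maurer--Cartan (MC) elements bijectively onto the \emph{regular} Poisson structures of rank $2k$ whose leaves are \emph{transverse to $G$}. In~\cite{GTZ2} they prove that this algebra is independent of $G$ up to isomorphism, and that its gauge equivalence corresponds to isotopy. Regularity is essential to their method. The chart is built from the leafwise symplectic form, which blows up where the rank drops. Moreover, for $n\geq 2k+2$ the variety of bivectors of rank at most $2k$ is singular at the bivectors of lower rank, so no chart can linearize it there.

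\bigskip
\paragraph{\bf A global parametrization of singular symplectic foliations}
We remove the three italicized restrictions and the choice of $G$, and we replace the $L_\infty$-algebra by a differential graded Lie algebra (dgLa). In place of a chart, we use two facts.
\begin{enumerate}
\item The jets of a fixed order that satisfy the equations of $\Poiss(M)$ form an affine scheme. After a Veronese embedding, its homogeneous coordinate ring is a Koszul algebra. The scheme is then cut out by the MC equation of the Koszul dual graded Lie algebra, which is finite-dimensional in each degree.
\item A field of jets comes from a bivector field exactly when the Spencer operator annihilates it. This condition is still linear after the Veronese embedding, and the Spencer operator extends to a derivation of the Koszul dual Lie algebras.
\end{enumerate}
Combining them gives the following (see Thms.~\ref{thm:main}, \ref{thm:comparison}, \ref{thm:obstruction} and Prop.~\ref{prop:H1}). We write
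\[
\ell_\Pi\colon\frakX^2(M)\to\frakX^3(M)\oplus\frakX^{2k+2}(M),\qquad \ell_\Pi(Z)=\big(2[\Pi,Z],\ (k+1)\Pi^k\wedge Z\big).
\]

\bigskip
\noindent\textbf{Main Theorem.} \emph{Let $n\geq 2k\geq 2$. There is a dgLa $\frakG(M)=\bigoplus_{j\geq0}\Gamma(E^j)$, natural in the $n$-manifold $M$, where $E^0=TM$ and each vector bundle $E^j$ has finite rank. Every $\Pi\in\Poiss(M)$, regular or not, determines a twist $\frakG_\Pi$ of it with the following properties.}
\begin{enumerate}
\item \emph{There is a bijection $\MC(\frakG_\Pi)\to\Poiss(M)$ taking $0$ to $\Pi$. If $M$ is compact, it identifies gauge equivalence with isotopy.}
\item \emph{The tangent space is $H^1(\frakG_\Pi)\cong\ker\ell_\Pi/[\Pi,\frakX(M)]$. The obstruction space $H^2(\frakG_\Pi)$ is the space of pairs satisfying the differential identities of Def.~\ref{def:admissible}, modulo $\im\ell_\Pi$.}
\item \emph{If $\Pi$ is regular of rank $2k$, there is an $L_\infty$-morphism from $\frakG_\Pi$ to the $L_\infty$-algebra of~\cite{GTZ1} that induces isomorphisms $H^j(\frakG_\Pi)\cong H^{j+1}(\frakX^\bullet_\calF(M))$ for all $j\geq1$. It identifies the two deformation functors, compatibly with $\exp_G$.}
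\end{enumerate}

\bigskip
The bound on the rank may also vary from point to point (Cor.~\ref{cor:pointwise}). Note that an $L_\infty$-algebra with the correct MC set alone is easy to write down, by listing the equations. Its obstruction space is the whole cokernel of $\ell_\Pi$, which is in general far too large, even in a Darboux chart. The content of the theorem is that a single dgLa of finite rank in each degree has both the correct MC set and the correct cohomology.

\bigskip
\paragraph{\bf Relation to bounded models}
The algebra of~\cite{GTZ1} occupies finitely many degrees, so one would like the same of $\frakG$. We show that this is impossible, even if higher brackets are allowed, except when the rank condition is empty: \emph{a natural model in finitely many degrees exists if and only if $n\leq 2k+1$} (Thm.~\ref{thm:bounded}). Also, for $k\geq2$ and $n\geq 2k+2$, the degree one part of a dgLa cannot consist of the bivector fields alone (Rem.~\ref{rem:auxiliary}).

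There are two further differences from~\cite{GTZ1}. Our bundles are much larger, and depend on a Veronese degree that we do not estimate. Also, $\frakG$ does not contain the functions on $M$. Therefore the morphism in (3) is in degree zero the projection of the Poisson vector fields onto their quotient by the Hamiltonian ones, and in general it is not a quasi-isomorphism.

\bigskip
\paragraph{\bf Geometric consequences: infinitesimal deformations}
The singular set carries obstructions of its own. In Ex.~\ref{ex:singular} an infinitesimal deformation is obstructed, although it is tangent both to a path of Poisson structures on $M$ and to a path of symplectic foliations on the dense regular part. In Ex.~\ref{ex:rigid} a singular Poisson structure with infinite-dimensional second Poisson cohomology is formally rigid in $\Poiss(M)$.

\bigskip
\paragraph{\bf Relation to the literature.}
Besides~\cite{GTZ1,GTZ2}, the closest work is that of Sch\"atz and Zambon on presymplectic forms~\cite{SZ}, which also assumes constant rank. We know of no earlier dgLa for the singular problem. The ingredients of our construction are classical. Spencer sequences and their brackets go back to~\cite{Sp,KS}, where they are applied to pseudogroup structures, a class that includes regular Poisson structures. The Koszul property of high Veronese subrings is due to Backelin~\cite{Ba}, see also~\cite{ERT}, and the Koszul dual Lie algebra of a projective variety is studied for instance in~\cite{GKR}. Rewriting differential equations as first order equations on jets is the idea of the parent formulation of gauge theories~\cite{BG}. General resolutions of differential equations are constructed in~\cite{dBPP,KSY}; what we need in addition is a model that is natural, quadratic and of finite rank in each degree. The comparison in (3) rests on the principle that a sheaf of infinitesimal symmetries governs locally trivial deformations~\cite{HS}, and on an $L_\infty$-isomorphism of Gualtieri, Matviichuk and Scott~\cite{GMS}.

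\bigskip
\paragraph{\bf Structure of the paper.}
Section~\ref{sec:one} fixes notation and records a Poincar\'e lemma. Section~\ref{sec:jets} treats the equations at a single point. In Section~\ref{sec:dgla} we construct $\frakG$ and determine its MC elements, and in Section~\ref{sec:regular} we compare it with the algebra of~\cite{GTZ1}. Section~\ref{sec:obstructions} concerns obstructions, and Section~\ref{sec:bounded} bounded models. Appendix~\ref{app:koszul} lists the results we use from commutative algebra, and Appendix~\ref{app:proof} contains the computation of $H^2$.

\section{\textsf{Singular Symplectic Foliations}}\label{sec:one}

In this section we introduce the linearized deformation problem and solve it in a Darboux chart.

\subsection{Basic definitions}
A bivector $P_m$ has rank at most $2k$ if and only if $P_m^{k+1}=0$. So $\Poiss(M)$ is the set of Poisson structures whose leaves have dimension at most $2k$, and $\ell_\Pi$ is the linearization of its defining equations at $\Pi$.

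\begin{definition}
An \emph{infinitesimal deformation} of $\Pi\in\Poiss(M)$ is an element of $\ker\ell_\Pi$. A \emph{formal deformation} of $\Pi$ over a local Artin algebra $R=\bbR\oplus\frakm$ is an element $P\in\Pi+\frakX^2(M)\otimes\frakm$ with $[P,P]=0$ and $P^{k+1}=0$. Two formal deformations are \emph{equivalent} if they are related by $e^{\calL_X}$ for some $X\in\frakX(M)\otimes\frakm$.
\end{definition}

We denote by $\calP$ the sheaf of vector fields preserving $\Pi$. Recall that $[\Pi,X]=-\calL_X\Pi$. If $\Pi$ is regular with foliation $\calF$, a multivector field is called \emph{good} if it vanishes whenever two of its arguments annihilate $T\calF$. The good multivector fields form a subcomplex $\frakX^\bullet_\calF(M)$ of $(\frakX^\bullet(M),[\Pi,-])$, which contains all functions and vector fields~\cite[\S1]{GTZ1}.

\subsection{The local model}
Write $V=\bbR^n=F\oplus G_0$ with $F=\bbR^{2k}$, and let $\Pi_0=\sum_{i=1}^k\partial_{2i-1}\wedge\partial_{2i}$. Any Poisson structure looks like $\Pi_0$ on an open set where it has constant rank $2k$, locally and in suitable coordinates. The good $p$-vector fields for $\Pi_0$ are the functions with values in
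\[
\Lambda^p:=\wedge^pF\oplus(\wedge^{p-1}F\otimes G_0),\qquad p\geq1 .
\]
Note that $\Lambda^p=0$ for $p>2k+1$, and that a bivector $Z$ lies in $\Lambda^2$ if and only if $\Pi_0^k\wedge Z=0$. We put $\rmd_0=[\Pi_0,-]$.

\begin{lemma}\label{lem:poincare}
Let $U\subset V$ be an open cube centered at $0$, or $U=V$. The complex $(C^\infty(U,\Lambda^\bullet),\rmd_0)$ is exact in degrees $p\geq2$. A cocycle of degree $p\geq 2$ which is a polynomial of degree $\leq s$ has a primitive which is a polynomial of degree $\leq s+1$ vanishing at $0$.
\end{lemma}
\begin{proof}
Identify $F$ with $F^*$ using $\Pi_0$. Up to signs, $\rmd_0$ becomes the de Rham differential along $F$, acting on pairs of a $p$-form and a $G_0$-valued $(p-1)$-form. For $p\geq 2$ both forms have positive degree, and the radial homotopy operator along $F$ gives the required primitives.
\end{proof}

\section{\textsf{Parametrizing Jets of Bounded Rank}}\label{sec:jets}

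This section is pointwise. In \S\ref{subsec:scheme} we describe the jets that satisfy our equations, and in \S\ref{subsec:lie} we exhibit them as MC elements.

\subsection{The schemes of jets}\label{subsec:scheme}
Let $S_s=\bbR[\pi^{ij}_\mu: i<j,\ |\mu|\leq s]$ be the algebra of polynomial functions on the space of $s$-jets at $0\in V$ of bivector fields. It is graded by polynomial degree. The total derivatives $\partial_i\colon S_{s-1}\to S_s$ are the derivations with $\partial_i\pi_\mu=\pi_{\mu+1_i}$; they preserve the degree.

\begin{definition}\label{def:As}
Let $I_s\subset S_s$ be the homogeneous ideal generated by the components of
\begin{equation}\label{eq:generators}
\partial^\mu[\pi,\pi]\quad(|\mu|\leq s-1)\qquad\text{and}\qquad\partial^\mu(\pi^{k+1})\quad(|\mu|\leq s).
\end{equation}
We set $A_s:=S_s/I_s$.
\end{definition}

We have $I_{s-1}\subset I_s$ and $\partial_iI_{s-1}\subset I_s$. So there are an algebra morphism $A_{s-1}\to A_s$ and derivations $\partial_i\colon A_{s-1}\to A_s$ along it. The $(s+1)$-jets of diffeomorphisms fixing $0$ act on $S_s$ by graded automorphisms, and they preserve the span of the generators~\eqref{eq:generators}. Hence any representation built functorially from $A_s$ defines a natural vector bundle on $n$-manifolds. We use the same symbol for the representation and for the bundle.

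\begin{lemma}\label{lem:smooth}
The scheme $\Spec A_s$ is smooth at $j^s_0\Pi_0$. Its tangent space there is
\[
T_s=\{Z\colon V\to\Lambda^2\ \text{polynomial of degree}\leq s:\ \rmd_0Z=0\}.
\]
\end{lemma}
\begin{proof}
Represent jets by polynomials $Z$ of degree $\leq s$. The tangent space is defined by $j^s_0(\Pi_0^k\wedge Z)=0$ and $j_0^{s-1}(\rmd_0Z)=0$. By degree, these polynomials then vanish identically, so the tangent space is $T_s$.

By Lemma~\ref{lem:poincare}, $T_s$ has a basis $\calL_{X_1}\Pi_0,\dots,\calL_{X_d}\Pi_0$ with $X_a(0)=0$. For $t\in\bbR^d$, pull back $\Pi_0$ by the time one flow of $\sum t_aX_a$ and take the $s$-jet at $0$. This is a smooth map from $\bbR^d$ to the zero set of $I_s$, whose differential at $0$ is an isomorphism onto $T_s$. Taylor expansion gives a morphism from the completed local ring of $A_s$ to $\bbR[[t_1,\dots,t_d]]$. It is bijective on cotangent spaces, hence surjective. So the local ring has dimension at least $d$, which is its embedding dimension, and it is regular.
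\end{proof}

\subsection{The Koszul dual Lie algebra}\label{subsec:lie}
Let $A$ be a commutative graded algebra generated by finitely many elements of degree one, and let $A_{\leq m}$ be the sum of its components of degree at most $m$. For $N\geq1$ put
\[
B(A):=\bigoplus_{m\geq0}A_{\leq mN},\qquad Q(A):=\ker\big(\Sym^2A_{\leq N}\to A\big).
\]
Thus $B(A)$ is the $N$-th Veronese subalgebra of $A[t]$, and $Q(A)$ is its space of quadratic relations. We write $a\cdot b$ for the product in $\Sym^2 A_{\leq N}$, and $ab$ for the product in $A$.

\begin{definition}\label{def:b}
Consider the free graded Lie algebra on $(A_{\leq N})^*$, placed in degree one. Its degree two part is $(\Sym^2A_{\leq N})^*$, through
\begin{equation}\label{eq:pairing}
\langle[y,y'],a\cdot b\rangle=y(a)y'(b)+y'(a)y(b).
\end{equation}
We denote by $\frakb(A)$ its quotient by the ideal generated by the annihilator of $Q(A)$. We denote by $\frakg(A)\subset\frakb(A)$ the ideal with $\frakg^1=\{y\in\frakb^1:y(1)=0\}$ and $\frakg^j=\frakb^j$ for $j\geq2$.
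\end{definition}

Each $\frakb^j$ is finite-dimensional, and $\frakb^2=Q(A)^*$. A morphism of graded algebras $A'\to A$ induces a morphism of graded Lie algebras $\frakb(A)\to\frakb(A')$.

\begin{proposition}\label{prop:pointwise}
Assume that $B(A)$ is a Koszul algebra.
\begin{enumerate}
\item[a)] Let $R$ be a commutative $\bbR$-algebra, and let $x\in\frakb^1\otimes R$ satisfy $x(1)=1$. Then $[x,x]=0$ if and only if $x$ extends to an algebra morphism $A\to R$. The extension is unique.
\item[b)] Let $x\colon A\to\bbR$ be an algebra morphism. The kernel of $[x,-]$ on $\frakg^1$ is the tangent space of $\Spec A$ at $x$. If $\Spec A$ is smooth at $x$, then $(\frakg,[x,-])$ is exact in degrees $\geq2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write $B=B(A)$, and let $e\in B_1$ be the element $1\in A_{\leq N}$. Then $B/(e-1)=A$ and $B[e^{-1}]=A[e^{\pm1}]$. We use the facts (K2) and (K3) of Appendix~\ref{app:koszul}.

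a) By~\eqref{eq:pairing}, $[x,x]=0$ means that the algebra morphism $\Sym B_1\to R$ defined by $x$ kills $Q(A)$. Since $B$ is quadratic, this means that it descends to $B$, and hence to $B/(e-1)$.

b) The first claim is a) for the dual numbers. For the second, let $C$ be the Chevalley--Eilenberg algebra of $\frakb$. It is the free graded commutative algebra on the spaces $(\frakb^j)^*$, placed in degree $1-j$ and weight $j$. A monomial with $i$ factors and weight $w$ has degree $i-w$, and the cohomology in this bidegree is $\mathrm{Ext}^{i,w}_{U\frakb}(\bbR,\bbR)$. By construction $U\frakb$ is the quadratic dual of $B$, so it is Koszul. Hence $C$ has cohomology only in degree zero, where it equals $\Sym B_1/(Q(A))=B$.

So $C$ is a free resolution of $B$. Its complex of derivations into $\bbR$ at the point $x$ is $(\frakb[1],\pm[x,-])$, and this complex computes Andr\'e--Quillen cohomology. As $x(e)=1$ and $B[e^{-1}]=A[e^{\pm1}]$, the point $x$ is a smooth point of $\Spec B$. Thus $(\frakb,[x,-])$ is exact in degrees $\geq2$. The same holds for $\frakg$, because $\frakb=\frakg\oplus\bbR x$ and $[x,x]=0$.
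\end{proof}

The following conventions are in force from now on.

\medskip
\begin{mdframed}
\begin{itemize}
\item $M$ is a manifold of dimension $n\geq2k\geq 2$, and $r:=2k$.
\item $N\geq k+1$ is the least integer such that $B(A_0),\dots,B(A_r)$ are Koszul, and such that the module of syzygies of the generators~\eqref{eq:generators} of $I_r$ is generated by syzygies with entries of degree $\leq N$.
\item $\frakb_s:=\frakb(A_s)$ and $\frakg_s:=\frakg(A_s)$ for $0\leq s\leq r$, while $\frakb_s=\frakg_s=0$ for $s<0$.
\end{itemize}
\end{mdframed}
\medskip

\noindent The integer $N$ exists by (K1), and it depends only on $n$ and $k$.

\section{\textsf{The Deformation Space of a Singular Symplectic Foliation}}\label{sec:dgla}

In \S\ref{subsec:construction} we assemble the bundles $\frakg_s$ into a dgLa. In \S\ref{subsec:MC} we prove part (1) of the Main Theorem.

\subsection{The Spencer differential}\label{subsec:construction}
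The morphism $A_{s-1}\to A_s$ induces a morphism $p\colon\frakb_s\to\frakb_{s-1}$. Define $\delta_i\colon\frakb_s^1\to\frakb^1_{s-1}$ by $(\delta_iy)(a)=y(\partial_ia)$. If $\sum a\cdot b\in Q(A_{s-1})$, then $\sum(\partial_ia\cdot b+a\cdot\partial_ib)\in Q(A_s)$ by the Leibniz rule. Therefore $\delta_i$ extends to a derivation along $p$, that is,
\[
\delta_i\colon\frakb_s\to\frakb_{s-1},\qquad\delta_i[\xi,\eta]=[\delta_i\xi,p\eta]+[p\xi,\delta_i\eta].
\]
On $\mathfrak{B}:=\bigoplus_{a=0}^r\Omega^a(M;\frakb_{r-a})$, with the total grading, define
\[
[\alpha\otimes\xi,\beta\otimes\eta]=(-1)^{|\xi||\beta|}\,\alpha\wedge\beta\otimes[p^{|\beta|}\xi,\,p^{|\alpha|}\eta].
\]
In local coordinates $z^1,\dots,z^n$, which trivialize all natural bundles, define
\begin{equation}\label{eq:D}
D=\sum_i\rmd z^i\wedge\Big(p\,\frac{\partial}{\partial z^i}-\delta_i\Big).
\end{equation}

\begin{lemma}\label{lem:D}
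The operator $D$ is independent of the coordinates, and $(\mathfrak{B},D,[-,-])$ is a dgLa.
\end{lemma}
\begin{proof}
The bracket is a graded Lie bracket because $p$ is a morphism. Both $p\,\partial/\partial z^i$ and $\delta_i$ are derivations along $p$, so $D$ is a derivation of degree one. The identities $p\delta_i=\delta_ip$ and $\delta_i\delta_j=\delta_j\delta_i$ hold on $\frakb^1_s$. They hold everywhere because, in turn, the two differences are derivations along $p^2$. Hence $D^2=0$.

For sections $y$ of $\frakb_s^1$ and $a$ of $(A_{s-1})_{\leq N}$, formula~\eqref{eq:D} reads
\[
\langle Dy,a\rangle=\rmd\langle y,a\rangle-\langle y,\rmd_Ha\rangle .
\]
Here $\rmd_H$ is the total differential, induced by the intrinsic rule $(\rmd_Ha)(j^sP)=\rmd(a(j^{s-1}P))$. So $D$ is intrinsic on sections of $\frakb^1_s$. These generate the sections of $\frakb_s$ locally, and $D(\alpha\otimes\xi)=\rmd\alpha\otimes p\xi+(-1)^{|\alpha|}\alpha\wedge D\xi$, so $D$ is intrinsic on $\mathfrak{B}$.
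\end{proof}

For $P\in\Poiss(M)$, let $x_P\in\Gamma(\frakb^1_r)$ be the evaluation at $j^rP$. We have $Dx_P=0$ by the chain rule, and $[x_P,x_P]=0$ by Prop.~\ref{prop:pointwise}. We write $\eps$ for the section $x_P$ associated with $P=0$; it is invariant under local diffeomorphisms. Since $(Dy)(1)=\rmd(y(1))$, the operator $D$ preserves the forms with values in the ideals $\frakg_s$.

\begin{definition}\label{def:G}
Let $\frakG^+:=\bigoplus_{a=0}^r\Omega^a(M;\frakg_{r-a})$, with differential $\bfd:=D+[\eps,-]$. We define
\[
\frakG=\frakG(M):=\frakX(M)\ltimes\frakG^+ ,
\]
where vector fields have degree zero, are killed by $\bfd$, and act by Lie derivative.
\end{definition}

This is a dgLa, because the bracket and the differential of $\frakG^+$ commute with local diffeomorphisms. For $j\geq1$, its degree $j$ part consists of the sections of the finite rank bundle
\[
E^j=\bigoplus_{0\leq a<j}\wedge^aT^*M\otimes\frakg^{j-a}_{r-a}.
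\]
The differential has order one, and the bracket of $\frakG^+$ is $C^\infty(M)$-bilinear.

\subsection{Parametrizing deformations of a singular symplectic foliation}\label{subsec:MC}
For $\Pi\in\Poiss(M)$, let $\frakG_\Pi$ be the twist of $\frakG$ by the MC element $x_\Pi-\eps$. Its differential is
\[
\bfd_\Pi=D+[x_\Pi,-]\quad\text{on }\frakG^+,\qquad\qquad\bfd_\Pi X=-\calL_Xx_\Pi\quad\text{on }\frakX(M).
\]
Recall that two MC elements are \emph{gauge equivalent} if they are joined by a smooth path $y_t$ of MC elements with $\dot y_t=[X_t,y_t]-\bfd_\Pi X_t$, for a smooth family $X_t$ of elements of degree zero.

\begin{theorem}\label{thm:main}
Let $\Pi\in\Poiss(M)$. The relation $y=x_P-x_\Pi$ is a bijection between
\begin{enumerate}
\item MC elements $y$ of $\frakG_\Pi$, and
\item Poisson structures $P$ on $M$ of rank at most $2k$.
\end{enumerate}
If $M$ is compact, two MC elements are gauge equivalent if and only if the Poisson structures are isotopic. For any $M$, the same relation identifies $\MC(\frakG_\Pi\otimes\frakm)$ with the formal deformations of $\Pi$ over $\bbR\oplus\frakm$, and the gauge action with their equivalence.
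\end{theorem}
\begin{proof}
Let $y\in\frakG^1=\Gamma(\frakg_r^1)$ and put $x=x_\Pi+y$, so that $x(1)=1$. The MC equation for $y$ is $Dx+\frac12[x,x]=0$. The two terms have different form degrees, so they vanish separately. By Prop.~\ref{prop:pointwise}, the equation $[x,x]=0$ says that $x$ is at each point the evaluation at a zero of $I_r$. The coordinates of this zero are the smooth functions $P_\mu=x(\pi_\mu)$. Applying $Dx=0$ to $\pi_\mu$ with $|\mu|<r$ gives $P_{\mu+1_i}=\partial P_\mu/\partial z^i$. So $x$ is the evaluation at $j^rP$, where $P$ is the bivector field with components $x(\pi^{ij})$. As $x$ kills $I_r$, we get $P\in\Poiss(M)$. The converse was noted in \S\ref{subsec:construction}. The argument is the same with coefficients in $\bbR\oplus\frakm$.

For $y_t=x_{P_t}-x_\Pi$, the gauge equation reads $\dot x_{P_t}=\calL_{X_t}x_{P_t}$. Since $P\mapsto x_P$ is natural and has the linear left inverse $x\mapsto(x(\pi^{ij}))$, this is equivalent to $\dot P_t=\calL_{X_t}P_t$. For compact $M$, the latter says that $P_t=(\varphi_t)_*P_0$, where $\varphi_t$ is the isotopy generated by $-X_t$. Likewise, the gauge action of $X\in\frakX(M)\otimes\frakm$ sends $x_P$ to $e^{\calL_X}x_P=x_{e^{\calL_X}P}$.
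\end{proof}

For $Z\in\frakX^2(M)$, let $v_Z$ be the functional $a\mapsto\frac{\rmd}{\rmd t}\big|_{0}\,a(j^r(\Pi+tZ))$ on $(S_r)_{\leq N}$. It descends to $(A_r)_{\leq N}$ exactly when $\ell_\Pi(Z)=0$.

\begin{proposition}\label{prop:H1}
The cocycles of degree one in $\frakG_\Pi$ are the $v_Z$ with $Z\in\ker\ell_\Pi$, and $\bfd_\Pi X=v_{[\Pi,X]}$. Hence $H^0(\frakG_\Pi)=\calP(M)$ and $H^1(\frakG_\Pi)\cong\ker\ell_\Pi/[\Pi,\frakX(M)]$.
\end{proposition}
\begin{proof}
Apply Thm.~\ref{thm:main} to the dual numbers.
\end{proof}

In the coordinates $x$, a bound on the rank at a point is a linear condition. This gives the following refinement. For $2\varrho=\rank\Pi$, it describes the deformations of $\Pi$ that raise the rank at no point.

\begin{corollary}\label{cor:pointwise}
For any function $\varrho\colon M\to\{0,\dots,k\}$, there is a sub-dgLa of $\frakG$ whose MC elements correspond to the Poisson structures $P$ with $\rank P_m\leq2\varrho(m)$ for all $m\in M$. It contains the vector fields whose flow preserves $\varrho$.
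\end{corollary}
\begin{proof}
Let $\mathfrak{k}_m\subset(\frakb_r)_m$ be the graded Lie subalgebra generated by the functionals that vanish on the components of $\pi^{\varrho(m)+1}$. It contains $\eps$. Consider the elements of $\frakG^+$ whose component of form degree zero lies in $\mathfrak{k}_m$ at every $m$. They form a sub-dgLa, since $D$ raises the form degree. We add to it all the vector fields that normalize it. Finally, $x_P-\eps$ belongs to it if and only if $P_m^{\varrho(m)+1}=0$ for all $m$.
\end{proof}

\section{\textsf{Relation with Deformations of Regular Symplectic Foliations}}\label{sec:regular}

This section proves part (3) of the Main Theorem. We first compute the cohomology of $\frakG_\Pi$ locally, and then we globalize.

\subsection{Local cohomology}
For a vector bundle $E$, the classical Spencer operator is given by~\eqref{eq:D}, with $p$ the truncation and $\delta_i$ the partial derivative of Taylor polynomials. For every $s\geq0$ the Spencer sequence
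\begin{equation}\label{eq:spencer}
0\to\Gamma(E)\xrightarrow{j^s}\Gamma(J^sE)\xrightarrow{D}\Omega^1(M;J^{s-1}E)\xrightarrow{D}\cdots\xrightarrow{D}\Omega^s(M;J^0E)\to0
\end{equation}
is exact~\cite[\S1.3]{Sp}. Indeed, the kernel of its projection to the sequence for $s-1$ is fibrewise a homogeneous part of the polynomial de Rham complex, so one can argue by induction.

It is useful to run the construction of \S\ref{subsec:construction} also without equations, that is, with $S_s$ in place of $A_s$ and the same $N$. The algebras $B(S_s)$ are Koszul by (K1). We obtain a dgLa $\frakF^+$ and a morphism $\iota\colon\frakG^+\to\frakF^+$, and we denote the differential twisted by $\Pi$ again by $\bfd_\Pi$.

\begin{lemma}\label{lem:local}
Let $\Pi\in\Poiss(M)$.
\begin{enumerate}
\item[a)] The cohomology of $(\frakF^+,\bfd_\Pi)$ is concentrated in degree one, where it is $\{v_Z:Z\in\frakX^2(M)\}$.
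\item[b)] If $\Pi$ is regular of rank $2k$, then the complex of sheaves $\frakG_\Pi$ is a resolution of $\calP$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a) the schemes $\Spec S_s$ are smooth. In b) we work on a Darboux cube $U$, where the schemes $\Spec A_s$ are smooth along $j^s\Pi$ by Lemma~\ref{lem:smooth}. In both cases, Prop.~\ref{prop:pointwise} shows that the complexes of vector bundles with differential $[x_\Pi,-]$ are fibrewise exact in degrees $\geq2$. So their maps have locally constant rank, and the complexes of sections are exact in these degrees too. The kernel in degree one is the bundle $K_s$ of tangent spaces. Filtering by form degree, we see that the inclusion of the subcomplex
\begin{equation}\label{eq:K}
\Gamma(K_r)\xrightarrow{D}\Omega^1(K_{r-1})\xrightarrow{D}\cdots\xrightarrow{D}\Omega^r(K_0),
\end{equation}
which starts in degree one, is a quasi-isomorphism. A tangent vector is determined by its values on the coordinates $\pi_\mu$. This embeds $K_s$ in $J^s(\wedge^2TM)$, and turns $D$ into the classical Spencer operator.

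a) Here $K_s=J^s(\wedge^2TM)$, so the claim is the exactness of~\eqref{eq:spencer}.

b) Here $K_s=U\times T_s$. Consider the double complex
\[
\Omega^a\big(U;J^{r-a-c}\Lambda^{2+c}\big),\qquad a,c\geq0,\quad a+c\leq r,
\]
with the commuting differentials $D$ and $\rmd_0$, the latter acting on Taylor polynomials. For fixed $a$ it resolves $\Omega^a(U;T_{r-a})$, by the polynomial part of Lemma~\ref{lem:poincare}. For fixed $c$ it resolves $C^\infty(U,\Lambda^{2+c})$, by~\eqref{eq:spencer}. Since $r=2k$, the range $0\leq c\leq r$ includes every nonzero $\Lambda^{2+c}$. So~\eqref{eq:K} has the cohomology of $C^\infty(U,\Lambda^{\geq2})$, and by Lemma~\ref{lem:poincare} it is exact except at its first term. Hence $H^j(\frakG_\Pi(U))=0$ for $j\geq2$. By Prop.~\ref{prop:H1} and Lemma~\ref{lem:poincare}, also $H^1(\frakG_\Pi(U))=0$, while $H^0(\frakG_\Pi(U))=\calP(U)$.
\end{proof}

\subsection{A morphism of $L_\infty$-algebras}
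Let $\Pi$ be regular of rank $2k$. Fix a complement $G$ to $T\calF$, and let $\gamma\in\Omega^2(M)$ be the extension of the leafwise symplectic form by zero on $G$. We grade multivector fields so that vector fields have degree zero, and we use the following results.
\begin{itemize}
\item There is an $L_\infty$-structure $\{\frakl_i^G\}$ on $\frakX^\bullet(M)$, given by polydifferential operators, with $\frakl^G_1=[\Pi,-]$ and with $\frakX^\bullet_\calF(M)$ as a subalgebra. The chart is $\exp_G(Z)=\Pi+Z^\gamma$, where $(Z^\gamma)^\sharp=Z^\sharp(\mathrm{id}+\gamma^\flat Z^\sharp)^{-1}$. See~\cite{GTZ1} and~\cite[\S1]{GTZ2}.
\item There is an $L_\infty$-isomorphism $\Phi$ from $(\frakX^\bullet(M),\{\frakl_i^G\})$ to the dgLa $(\frakX^\bullet(M),[\Pi,-],[-,-])$. Its components are $C^\infty(M)$-multilinear, $\Phi_1=\mathrm{id}$, and it acts on formal MC elements by $Z\mapsto Z^\gamma$. This is the change of complement of~\cite[Cor.~3.9 and \S4]{GMS}, see also~\cite[\S2.1]{GTZ2}.
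\item A quasi-isomorphism of $L_\infty$-algebras over $\bbR$ has a quasi-inverse. An $L_\infty$-morphism that is surjective on $H^0$, bijective on $H^1$ and injective on $H^2$ induces an isomorphism of deformation functors, that is, of MC elements over Artin algebras modulo gauge. See~\cite{Ko,Ma}.
\end{itemize}

\begin{theorem}\label{thm:comparison}
There is an $L_\infty$-morphism $\Psi$ from $\frakG_\Pi$ to $(\frakX^\bullet_\calF(M),\{\frakl^G_i\})$ such that:
\begin{enumerate}
\item[a)] $\Psi$ induces isomorphisms $H^j(\frakG_\Pi)\cong H^{j+1}(\frakX^\bullet_\calF(M))$ for all $j\geq1$, and for $j=0$ the projection of $\calP(M)$ onto its quotient by the Hamiltonian vector fields;
\item[b)] $\Psi$ induces an isomorphism of deformation functors, whose inverse sends the class of a formal MC element $Z$ to the class of $x_{\exp_G(Z)}-x_\Pi$.
\end{enumerate}
\end{theorem}
\begin{proof}
For a sheaf $\mathcal{H}$ of $L_\infty$-algebras that is bounded below, put
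\[
\mathbf{R}\mathcal{H}:=\Gamma(M,\Omega^\bullet_M\otimes_\bbR\mathcal{H}),
\]
where the tensor product is taken over the constant sheaf. Brackets and $L_\infty$-morphisms of sheaves extend multilinearly over $\Omega^\bullet_M$. The map $\mathcal{H}\to\Omega^\bullet_M\otimes_\bbR\mathcal{H}$ is a quasi-isomorphism on stalks by the Poincar\'e lemma, and its target consists of sheaves of $C^\infty_M$-modules, which are acyclic. So $\mathbf{R}\mathcal{H}$ computes the hypercohomology of $\mathcal{H}$.

The sheaf $\calP$ is a sub-dgLa, in degree zero, both of $\frakG_\Pi$ and of the Schouten dgLa $\frakX^\bullet$. Let $\Theta$ be the restriction of $\Phi^{-1}$ to $\calP$. Its $i$-th component has degree $1-i$, so it takes values in vector fields or in functions, all of which are good. Thus $\Theta$ is an $L_\infty$-morphism of sheaves from $\calP$ to $\frakX^\bullet_\calF$, and $\Theta_1$ is the inclusion. We get morphisms
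\[
\frakG_\Pi(M)\longrightarrow\mathbf{R}\frakG_\Pi\longleftarrow\mathbf{R}\calP\xrightarrow{\ \Theta\ }\mathbf{R}\frakX^\bullet_\calF\longleftarrow\frakX^\bullet_\calF(M).
\]
The two outer ones are quasi-isomorphisms because the sheaves are fine. The second one is a quasi-isomorphism by Lemma~\ref{lem:local}. We define $\Psi$ by composing, after choosing quasi-inverses of the arrows that point left.

a) The map $\Theta_1$ factors through the subcomplex $\frakX_\calF^{\geq1}$ obtained by omitting the functions. This is a fine resolution of $\calP$ by Lemma~\ref{lem:poincare}. So on cohomology $\Psi$ is identified with the map induced by $\frakX^{\geq1}_\calF(M)\subset\frakX^\bullet_\calF(M)$, which has the stated properties.

b) By a), $\Psi$ induces an isomorphism of deformation functors. Suppose that it sends the class of $x_P-x_\Pi$ to that of $Z$. We must show that $P$ is equivalent to $\exp_G(Z)$. There are $\sigma\in\MC(\mathbf{R}\calP\otimes\frakm)$ and $g\in(\mathbf{R}\frakG_\Pi)^0\otimes\frakm$ such that $e^g*\sigma=x_P-x_\Pi$, and $\Theta_*\sigma$ is gauge equivalent to $Z$. The first equation has two components:
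\[
e^{\mathrm{ad}\,g}\sigma+\frac{1-e^{\mathrm{ad}\,g}}{\mathrm{ad}\,g}(\rmd g)=0,\qquad\qquad e^{\calL_g}x_\Pi=x_P,
\]
where $\rmd$ is the differential of the factor $\Omega_M^\bullet$. Evaluating the second one on the coordinates $\pi^{ij}$ gives $e^{\calL_g}\Pi=P$. Together with the first one, this says that $e^g*\sigma=P-\Pi$ in the Schouten dgLa $\mathbf{R}\frakX^\bullet\otimes\frakm$. In the same dgLa, $\sigma=\Phi_*\Theta_*\sigma$ is gauge equivalent to $\Phi_*Z=Z^\gamma$. Since $\frakX^\bullet(M)\to\mathbf{R}\frakX^\bullet$ is a quasi-isomorphism, $P-\Pi$ and $Z^\gamma$ are gauge equivalent in $\frakX^\bullet(M)\otimes\frakm$. So $P$ is equivalent to $\Pi+Z^\gamma=\exp_G(Z)$.
\end{proof}

\section{\textsf{Infinitesimal Deformations and Obstructions}}\label{sec:obstructions}

We return to an arbitrary $\Pi\in\Poiss(M)$. As for any dgLa, the obstructions to extending formal deformations lie in $H^2(\frakG_\Pi)$. We describe this space without reference to Koszul duality, and then give two examples.

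\subsection{The obstruction space}
\begin{definition}\label{def:admissible}
A pair $(W,Y)\in\frakX^3(M)\oplus\frakX^{2k+2}(M)$ is \emph{admissible} if it satisfies every identity
\[
\sum_{|\mu|\leq r-1}a_\mu\,\partial^\mu[\pi,\pi]+\sum_{|\mu|\leq r}b_\mu\,\partial^\mu(\pi^{k+1})=0
\]
that holds in $S_r$, where a sum over tensor components is understood. This means that, in local coordinates, $\sum a_\mu(j^r\Pi)\,\partial^\mu W+\sum b_\mu(j^r\Pi)\,\partial^\mu Y=0$.
\end{definition}

For example, the identities $[\pi,[\pi,\pi]]=0$ and $[\pi,\pi^{k+1}]=(k+1)\pi^k\wedge[\pi,\pi]$ show that an admissible pair satisfies $[\Pi,W]=0$ and $[\Pi,Y]=(k+1)\Pi^k\wedge W$. Differentiating an identity along $\Pi+tZ$ shows that $\ell_\Pi(Z)$ is always admissible.

\begin{theorem}\label{thm:obstruction}
There is a natural isomorphism
\[
\kappa\colon H^2(\frakG_\Pi)\longrightarrow\{\text{admissible pairs}\}/\im\ell_\Pi .
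\]
It sends the primary obstruction $\frac12[v_Z,v_Z]$ of an infinitesimal deformation $Z$ to the class of
\[
-\Big([Z,Z],\ \tbinom{k+1}{2}\,\Pi^{k-1}\wedge Z^2\Big).
\]
\end{theorem}

The proof is in Appendix~\ref{app:proof}. With Prop.~\ref{prop:H1}, it gives part (2) of the Main Theorem.

\subsection{Two singular examples}
\begin{example}[An obstruction supported on the singular set]\label{ex:singular}
We add a parameter to an example on $\mathbb{T}^4$ from~\cite[\S5]{GTZ1}. On $\mathbb{T}^5$, with $k=1$ and $h=\sin\vartheta_5$, take
\[
\Pi=h\,\partial_1\wedge\partial_2,\qquad Z=\partial_1\wedge\partial_3+\partial_2\wedge\partial_4 .
\]
Then $\ell_\Pi(Z)=0$, and $\Pi+tZ$ is Poisson for every $t$. On the dense open set $\{h\neq0\}$, the bivector fields $\Pi+tZ+t^2h^{-1}\partial_3\wedge\partial_4$ are Poisson of constant rank two. However, $Z^2=-2\,\partial_1\wedge\partial_2\wedge\partial_3\wedge\partial_4$ vanishes nowhere, whereas the second component of any element of $\im\ell_\Pi$ vanishes on $\{h=0\}$. By Thm.~\ref{thm:obstruction}, $Z$ is not tangent to a path in $\mathrm{Poiss}^{\leq2}(\mathbb{T}^5)$.
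\end{example}

\begin{example}[Rigidity forced by the rank]\label{ex:rigid}
Let $\mathfrak{s}$ be a compact semisimple Lie algebra, and let $2k$ be the maximal dimension of its coadjoint orbits. Let $\Pi$ be the linear Poisson structure on $\mathfrak{s}^*\times\bbR^m$, where $m\geq2$ and the second factor carries the zero structure. The Poisson cohomology is the tensor product of $H^\bullet(\mathfrak{s}\oplus\bbR^m)$ with the Casimir functions~\cite{GW}. Hence the classes of degree two are represented uniquely by the bivector fields $Z=\sum_{a<b}f_{ab}\,\partial_a\wedge\partial_b$ along $\bbR^m$ whose coefficients are Casimirs. Now $\Pi^k\wedge[\Pi,X]=0$ for all $X$, because $\calL_X\Pi^{k+1}=0$, while $\Pi^k\wedge Z=0$ forces $Z=0$, because $\Pi^k$ is nonzero on a dense set. So $H^1(\frakG_\Pi)=0$. Every formal deformation of $\Pi$ of rank at most $2k$ is therefore trivial, although the second Poisson cohomology is infinite-dimensional.
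\end{example}

\section{\textsf{Bounded Models}}\label{sec:bounded}

In this last section we determine when $\frakG$ can be replaced by an algebra that occupies finitely many degrees.

\begin{definition}
A \emph{natural model} for $\Poiss$ in dimension $n$ consists of:
\begin{itemize}
\item natural vector bundles $E^0=TM,E^1,E^2,\dots$ of finite rank on $n$-manifolds,
\item an $L_\infty$-structure on $\bigoplus_j\Gamma(E^j)$ given by finitely many polydifferential operators,
\item a bijection from $\Poiss(M)$ to its MC elements.
\end{itemize}
The operators and the bijection must commute with local diffeomorphisms. For $\Pi$ regular of rank $2k$, the complex twisted by $\Pi$ must be a resolution of the subsheaf $\calP$ of the sections of $E^0$. The model is \emph{bounded} if $E^j=0$ for large $j$.
\end{definition}

By Thm.~\ref{thm:main} and Lemma~\ref{lem:local}, $\frakG$ is a natural model.

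\begin{theorem}\label{thm:bounded}
Let $n\geq2k\geq2$. A bounded natural model exists if and only if $n\leq2k+1$.
\end{theorem}
\begin{proof}
If $n\leq2k+1$, every bivector has rank at most $2k$, and every multivector field is good for a regular $\Pi$ of rank $2k$. By Lemma~\ref{lem:poincare}, the Schouten algebra $\frakX^{\geq1}(M)$ is a bounded model.

Now let $q:=n-2k\geq2$, and suppose that a bounded model exists. Take $M=V$ and $\Pi=\Pi_0$. Using translations, we write the twisted complex as $C^\infty(V,E^\bullet)$, where the $E^j$ are now finite-dimensional representations of $GL(V)$. Its differential commutes with translations and with $H:=Sp(F)\times GL(G_0)$, since these preserve $\Pi_0$. This complex and $C^\infty(V,\Lambda^{\bullet+1})$ are the global sections of two fine resolutions of $\calP$, and the second one is exact in positive degrees by Lemma~\ref{lem:poincare}. So both inclusions
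\[
C^\infty(V,E^\bullet)\supset\calP(V)\subset C^\infty(V,\Lambda^{\bullet+1})
\]
are quasi-isomorphisms. They commute with $H$ and with the partial derivatives.

Tensor the three complexes with $\wedge^\bullet V^*$ and add the differential $\sum\rmd z^i\wedge\partial/\partial z^i$. This preserves quasi-isomorphisms. By the Poincar\'e lemma on $V$, the two outer complexes become quasi-isomorphic to their subcomplexes of constant sections, $E^\bullet$ and $\Lambda^{\bullet+1}$. So these two finite-dimensional complexes have the same cohomology as representations of $H$. Taking alternating traces, we get for all $g=(g_F,g_{G_0})\in H$ that
\begin{equation}\label{eq:character}
\sum_j(-1)^j\tr(g|E^j)=\sum_{p\geq1}(-1)^{p-1}\tr(g|\Lambda^p)=1-\det(1-g_F)\,(1-\tr g_{G_0}).
\end{equation}
The left hand side is invariant under conjugation in $GL(V)$. Let $g_{\lambda,\nu}\in H$ be the diagonal matrix with entries $(\lambda,\lambda^{-1},2,\frac12,\dots,2,\frac12)$ on $F$ and $(\nu,\nu^{-1},1,\dots,1)$ on $G_0$. It is conjugate to $g_{\nu,\lambda}$ in $GL(V)$. With $a=\lambda+\lambda^{-1}$ and $b=\nu+\nu^{-1}$, the right hand side of~\eqref{eq:character} at $g_{\lambda,\nu}$ equals
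\[
1-(-\tfrac12)^{k-1}(2-a)(3-q-b).
\]
This is not symmetric in $a$ and $b$, because
\[
(2-a)(3-q-b)-(2-b)(3-q-a)=(q-1)(a-b).
\]
We have reached a contradiction.
\end{proof}

\begin{remark}
The obstruction is not caused by omitting the functions. Including them changes the right hand side of~\eqref{eq:character} by a constant. So for $q\geq2$ no bounded natural complex is equivariantly quasi-isomorphic to the full complex $\frakX^\bullet_\calF(V)$ either. The algebra of~\cite{GTZ1} escapes the argument because its underlying bundles depend on $\Pi$.
\end{remark}

\begin{remark}\label{rem:auxiliary}
Let $k\geq2$ and $n\geq2k+2$. No dgLa with degree one part $\frakX^2(V)$ has $\Poiss(V)$ as its set of MC elements. Indeed, the linear part and the quadratic part of its MC equation would both vanish on the cone of constant bivectors of rank at most four. This cone contains all sums of two decomposable bivectors. By polarization, every constant bivector would then be an MC element.
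\end{remark}

\appendix

\section{Koszul Algebras}\label{app:koszul}

A connected graded algebra $B$, generated by finitely many elements of degree one, is \emph{Koszul} if $\mathrm{Ext}_B^{i,w}(\bbR,\bbR)=0$ whenever the cohomological degree $i$ differs from the weight $w$. Its $N$-th \emph{Veronese subalgebra} is $\bigoplus_mB_{mN}$. We use three results.
\begin{itemize}
\item[(K1)] If $B$ is commutative, its $N$-th Veronese subalgebra is Koszul for all sufficiently large $N$. If $B$ is a polynomial ring, this holds for all $N$. See~\cite{Ba,ERT} and~\cite[Thms.~3.3 and~3.4]{Co}.
\item[(K2)] A Koszul algebra is quadratic, and its quadratic dual is Koszul~\cite[Ch.~2]{PP}.
\item[(K3)] Let $B$ be a finitely generated commutative $\bbR$-algebra. Let $C\to B$ be a quasi-isomorphism from a commutative dg algebra that is free, as a graded commutative algebra, on generators of non-positive degree. For a point $x\colon B\to\bbR$, the complex of derivations $C\to\bbR$ at $x$ computes the Andr\'e--Quillen cohomology of $B$ with coefficients in the residue field. This cohomology vanishes in positive degrees if $\Spec B$ is smooth at $x$. See~\cite[\S5 and \S9]{Qu}.
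\end{itemize}

\section{Proof of Theorem~\ref{thm:obstruction}}\label{app:proof}

We compare $\frakG^+$ with the equation-free algebra $\frakF^+$ of Section~\ref{sec:regular}. We write $x=x_\Pi$, and in Step 1 we write $S,I,A$ for $S_s,I_s,A_s$ with any $s\leq r$. Afterwards we take $s=r$.

\medskip
\emph{Step 1: the map $\frakg^j(A)\to\frakg^j(S)$ is injective for $j=1,2$.}
For $j=1$ it is dual to a surjection. For $j=2$ we need that $Q(S)\to Q(A)$ is onto. Since $I$ is generated by homogeneous elements of degree $\leq N$, every element of $I_{\leq2N}$ has the form $\sum a_if_i$ with $a_i\in S_{\leq N}$ and $f_i\in I_{\leq N}$. Given $\rho\in Q(A)$, lift it to $\rho'\in\Sym^2S_{\leq N}$, and write the image of $\rho'$ in $S$ in this form. Then $\rho'-\sum a_i\cdot f_i$ lies in $Q(S)$ and maps to $\rho$.

The kernel of $Q(S)\to Q(A)$ consists of the elements $\sum a_i\cdot f_i$ as above with $\sum a_if_i=0$. Since $x$ kills $I$, for $w\in\frakg^1(S)$ we have
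\begin{equation}\label{eq:xw}
\Big\langle[x,w],\sum a_i\cdot f_i\Big\rangle=\sum x(a_i)\,w(f_i).
\end{equation}

\medskip
A pair $(W,Y)$ is admissible exactly when there is, at each point, a linear map $\phi=\phi_{W,Y}\colon I\to\bbR$ with $\phi(af)=x(a)\phi(f)$ that sends the generators~\eqref{eq:generators} to $\partial^\mu W$ and $\partial^\mu Y$.

\medskip
\emph{Step 2: for $w\in\frakF^1$, we have $\bfd_\Pi w\in\iota(\frakG^2)$ if and only if $w$ agrees on $I_{\leq N}$ with $\phi_{W,Y}$ for an admissible pair.} In that case $W=w([\pi,\pi])$ and $Y=w(\pi^{k+1})$.

The condition $\bfd_\Pi w\in\iota(\frakG^2)$ has two components:
\begin{itemize}
\item[i)] the expression~\eqref{eq:xw} vanishes whenever $\sum a_if_i=0$;
\item[ii)] $w(\partial_if)=\partial(w(f))/\partial z^i$ for all $f\in(I_{r-1})_{\leq N}$.
\end{itemize}
Assume i), and let $f_1,f_2,\dots$ be the generators~\eqref{eq:generators}. The $S$-linear map $(a_i)\mapsto\sum x(a_i)w(f_i)$ kills the syzygies with entries of degree $\leq N$. By the choice of $N$ it kills all syzygies, so it defines a map $\phi$ on $I$. An element $f\in I_{\leq N}$ can be written as $\sum a_if_i$ with $a_i\in S_{\leq N}$. Applying i) to $\sum a_i\cdot f_i-1\cdot f$ gives $w(f)=\phi(f)$. If ii) holds as well, induction on $|\mu|$ shows that $\phi=\phi_{W,Y}$.

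Conversely, suppose that $w=\phi_{W,Y}$ on $I_{\leq N}$. Then i) is clear. Condition ii) holds on the generators of $I_{r-1}$, and it extends to their multiples by the Leibniz rule, since $x(\partial_ia)=\partial(x(a))/\partial z^i$.

\medskip
\emph{Step 3: definition and injectivity of $\kappa$.}
Let $c\in\frakG^2$ be a cocycle. By Lemma~\ref{lem:local}, $\iota(c)=\bfd_\Pi w$ for some $w\in\frakF^1$, unique up to adding some $v_Z$. Adding $v_Z$ changes the pair $(W,Y)$ of Step 2 by $\ell_\Pi(Z)$. If $c$ is a coboundary, we can take $w\in\iota(\frakG^1)$, and then $(W,Y)=0$. So $\kappa[c]:=[(W,Y)]$ is well defined.

If $(W,Y)=\ell_\Pi(Z)$, then $w-v_Z$ kills $I_{\leq N}$ by Step 2. Hence $w-v_Z=\iota(w')$ for some $w'\in\frakG^1$, and $c=\bfd_\Pi w'$ by Step 1.

\medskip
\emph{Step 4: surjectivity of $\kappa$.}
Given an admissible pair, extend $\phi=\phi_{W,Y}$ from the subbundle $I_{\leq N}$ to a section $w\in\frakF^1$. By Step 2, $\bfd_\Pi w=\iota(c)$ for some $c\in\frakG^2$, and we must show that $\bfd_\Pi c=0$. Since $\iota(\bfd_\Pi c)=0$, the components of $\bfd_\Pi c$ of positive form degree vanish by Step 1. What remains is the pointwise equation $[x,u]=0$, where $u\in\frakg^2(A)=Q(A)^*$ is the component of $c$ of form degree zero.

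Choose a linear section $\tau\colon A_{\leq N}\to S_{\leq N}$ with $\tau(1)=1$, and extend it to an algebra morphism $\hat\tau\colon\Sym A_{\leq N}\to S$. Replacing $w$ by $w-\iota(w\circ\tau)$ changes neither $\phi$ nor $[x,u]$, so we may assume $w\circ\tau=0$. For $\rho\in Q(A)$, write $\hat\tau(\rho)=\sum a_if_i$ as in Step 1. Evaluating $[x,w]$ on the lift $(\Sym^2\tau)(\rho)-\sum a_i\cdot f_i$ of $\rho$ gives
\[
u(\rho)=-\phi(\hat\tau(\rho)).
\]
The bracket $\frakb^1\otimes\frakb^2\to\frakb^3$ turns a functional on $\frakb^3$ into an element $\sum b_i\otimes\rho_i$ of $A_{\leq N}\otimes Q(A)$. The Jacobi identity $[y,[y,y]]=0$ shows that $\sum b_i\rho_i=0$ in $\Sym^3A_{\leq N}$. Hence the value of this functional on $[x,u]$ is
\[
\sum x(b_i)\,u(\rho_i)=-\phi\Big(\hat\tau\Big(\sum b_i\rho_i\Big)\Big)=0 .
\]

\medskip
\emph{Step 5: the primary obstruction.}
Expand the evaluation at $j^r(\Pi+tZ)$, as a functional on $S_{\leq N}$, in the form $x+tv_Z+t^2w+\cdots$. For every $t$ it is killed by $D$ and has zero self-bracket. The terms of order $t^2$ give $\frac12[v_Z,v_Z]=-\bfd_\Pi w$ in $\frakF^+$. Finally, $w([\pi,\pi])=[Z,Z]$ and $w(\pi^{k+1})=\binom{k+1}{2}\Pi^{k-1}\wedge Z^2$. \qed

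\end{document}
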